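\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Failure of the top-degree Liv\v{s}ic theorem]{Failure of the top-degree Liv\v{s}ic theorem for a mixing higher-rank graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katok and Katok proved that periodic orbits determine the top cohomology of a $\Z^k$-action by ergodic toral automorphisms. We show that the corresponding statement for symbolic Anosov actions, the shifts of higher-rank graphs, is false in every rank $k\geq2$, and that in rank two it fails even for a mixing action. We construct a finite $2$-graph with mixing shift and an infinite-dimensional space of locally constant functions that sum to zero over every periodic orbit. Each nonzero function in this space is the coboundary of continuous functions with variations $O(1/n)$, but never of functions with variations $o(1/n)$. Thus both the periodic criterion and the regularity assertion in Liv\v{s}ic's theorem break down. As a consequence, periodic tori need not span the top homology of a strongly connected $2$-graph.
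\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bi-infinite paths in a finite directed graph form a shift of finite type, the basic model for a hyperbolic dynamical system. One of the most useful facts about such systems is Liv\v{s}ic's theorem \cite{Liv,PP}. For a H\"older function $f$ on an irreducible shift of finite type, it says that three conditions are equivalent: $f$ sums to zero over every periodic orbit; $f=g\circ\sigma-g$ for a continuous function $g$; and $f=g\circ\sigma-g$ for a H\"older function $g$. The proof uses only a dense orbit and the closing lemma, so it applies equally to transitive Anosov diffeomorphisms.

For an action $\sigma$ of $\Z^k$, a periodic orbit is a $k$-dimensional cycle, and it pairs with cohomology in degree $k$. The coboundary equation in this top degree is
\begin{equation}\label{eq:cob}
 f=\sum_{i=1}^k\left(g_i\circ\sigma^{e_i}-g_i\right).
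\end{equation}
Extending a method of Veech \cite{Vee}, Katok and Katok \cite{KK1,KK2} proved that for smooth functions, and for actions by ergodic automorphisms of a torus, periodic orbits are the only obstructions to solving \eqref{eq:cob}. They conjectured that the same holds for the other standard algebraic actions, and Ram\'irez \cite{Ram} took steps in this direction for a family of Weyl chamber flows. These arguments rest on harmonic analysis. They leave open whether the top-degree theorem is, like Liv\v{s}ic's, a consequence of hyperbolicity, at least once rank-one factors are excluded as in the degree-one theory of Katok and Spatzier \cite{KSp}.

Higher-rank graphs are the natural place to test this. Kumjian and Pask \cite{KP1,KP2} associated to a $k$-graph $\Lambda$ an action of $\Z^k$ on its space $X_\Lambda$ of two-sided paths. A general $\Z^k$-shift of finite type may have no periodic points at all \cite{Ber}, but $X_\Lambda$ has the structure one expects of an Anosov action. An open cone of elements act as one-dimensional shifts of finite type, and periodic points are dense when $\Lambda$ is strongly connected. Examples include Ledrappier's three-dot system \cite{Led,PRW} and shifts arising from compact quotients of Euclidean buildings \cite{Moz,RS,HKW}. The cohomology of symbolic $\Z^k$-actions has been studied extensively in degree one \cite{KSch,Sch}. To our knowledge, the top-degree Liv\v{s}ic problem for $k$-graphs has not been decided in any rank $k\geq2$.

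In this paper we answer it in the negative in every rank $k\geq2$. Our main example is a finite $2$-graph whose shift is mixing as a $\Z^2$-action, so that every nonzero element of $\Z^2$ is ergodic and there are no rank-one factors. It carries locally constant functions $f$ for which \eqref{eq:cob} has a continuous solution but no H\"older solution. Such an $f$ has integral zero for every invariant probability measure, so even these measures, taken all together, do not detect its cohomology class. We also find the exact threshold of regularity: there are solutions with variations $O(1/n)$, and none with variations $o(1/n)$.

We should be clear about the scope of this result. The conjecture of Katok and Katok concerns algebraic actions, and our example is not constructed as one. What we disprove is the extension of their statement to symbolic Anosov actions; the algebraic conjecture, and the case of buildings, are not settled here. Also, our examples in rank $k\geq3$ are products and are not mixing.

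The example is a reversible cellular automaton on eight symbols. A linear control layer draws triangles in space-time. Inside each triangle, a bit of data is stored as the parity of an entire row. This bit is conserved, and it can be read locally at the bottom and at the top of the triangle, but not in between. The function $f$ records the difference between the two readings. These cancel in every finite triangle, whereas an infinite triangle has only one reading.

The paper is arranged as follows. Section~\ref{sec:prelim} recalls higher-rank graphs and the coboundary equation. In Section~\ref{sec:automaton} we build the automaton (Construction~\ref{constr:T}) and turn it into a $2$-graph (Proposition~\ref{prop:graph}). Section~\ref{sec:mixing} proves mixing, by estimating the rank of a quadratic form over $\F_2$.

In Section~\ref{sec:continuous} we define the functions $f$ and solve \eqref{eq:cob} continuously (Proposition~\ref{prop:upper}). Section~\ref{sec:obstruction} shows that no more regular solution exists (Proposition~\ref{prop:lower}). The obstruction is a sum of Fourier coefficients along a dual orbit, as in \cite{Vee,KK1}, but taken in a single fibre over a non-periodic control. Section~\ref{sec:main} assembles the main result (Theorem~\ref{thm:main}) and derives consequences for invariant distributions and for the homology of $2$-graphs.

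\section{Preliminaries}\label{sec:prelim}

\subsection{Higher-rank graphs and their shifts}

We write $e_1,\dots,e_k$ for the standard generators of $\N^k$, and $\one=e_1+\dots+e_k$.

\begin{defn}[{\cite{KP1,KP2}}]
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d\colon\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+n$, there is exactly one factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Put $\Lambda^n=d^{-1}(n)$. Elements of $\Lambda^0$ are \emph{vertices}, and elements of $\Lambda^{e_i}$ are \emph{edges of colour $i$}. We call $\Lambda$ \emph{finite} if every $\Lambda^n$ is finite, and \emph{strongly connected} if there is a morphism from each vertex to each other vertex. We assume throughout that every vertex emits and receives edges of every colour.

Regard the poset $\Z^k$ as a $k$-graph, with one morphism $(m,n)$ of degree $n-m$ for each $m\leq n$. The \emph{two-sided path space} $X_\Lambda$ is the set of degree-preserving functors $x$ from this $k$-graph to $\Lambda$. It has the product topology, and $\Z^k$ acts on it by $(\sigma^p x)(m,n)=x(m+p,n+p)$.
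\end{defn}

For $n\geq\one$, unique factorization identifies $(X_\Lambda,\sigma^n)$ with the edge shift of the directed graph with edge set $\Lambda^n$. This is the sense in which the action is Anosov. A \emph{periodic orbit} is a finite $\Z^k$-orbit.

\begin{rmk}\label{rmk:squares}
We use the following description of $2$-graphs \cite[Section~6]{KP1}, \cite{HRSW}. Suppose we are given a blue and a red directed graph on the same vertex set. Suppose also that we are given a set of squares, each consisting of a blue-red path and a red-blue path with the same endpoints. If every blue-red path and every red-blue path belongs to exactly one square, then these data present a $2$-graph. Its two-sided paths are the tilings of the grid $\Z^2$ by the given squares.
\end{rmk}

\subsection{The coboundary equation}

For a finite $k$-graph $\Lambda$ and a function $g\colon X_\Lambda\to\R$, put
\[
 \var_n(g)=\sup\{\,|g(x)-g(x')| : x(-n\one,n\one)=x'(-n\one,n\one)\,\}.
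\]
Then $g$ is continuous if and only if $\var_n(g)\to0$, and $g$ is \emph{H\"older} if $\var_n(g)$ decays exponentially. The spaces of locally constant functions, of H\"older functions, of functions with variations $o(1/n)$ and of functions with variations $O(1/n)$ form an increasing chain. Each is invariant under the action.

\begin{rmk}\label{rmk:basis}
Let $\mathcal F$ be an invariant vector space of functions. The functions $f$ for which \eqref{eq:cob} has a solution in $\mathcal F$ form the subspace $I\mathcal F$, where $I$ is the augmentation ideal of the group ring of $\Z^k$. Hence solvability does not depend on the chosen basis of $\Z^k$, and $f\circ\sigma^p-f\in I\mathcal F$ for all $f\in\mathcal F$. The Koszul resolution identifies $\mathcal F/I\mathcal F$ with $H^k(\Z^k,\mathcal F)$.
\end{rmk}

\begin{defn}
We say that $\Lambda$ has the \emph{Liv\v{s}ic property} if \eqref{eq:cob} has a H\"older solution for every H\"older function $f$ that sums to zero over each periodic orbit.
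\end{defn}

\section{A reversible automaton and its $2$-graph}\label{sec:automaton}

All coordinates in this section lie in $\F_2$. The letter $S$ denotes the left shift, $(Sx)_i=x_{i+1}$, on any space of bi-infinite sequences.

\subsection{The control layer}

Let $Y=(\F_2^2)^{\Z}$, with elements $y=(p,q)$. Define $L\colon Y\to Y$ by $L(p,q)=(p',q')$, where
\[
 p'_i=q_i,\qquad q'_i=p_i+q_{i-1}.
\]
This is invertible, since $q_i=p'_i$ and $p_i=q'_i+p'_{i-1}$. Write $y(i,t)$ for the first component of $(L^ty)_i$, so that the second component is $y(i,t+1)$. This identifies $Y$ with the group of arrays satisfying
\begin{equation}\label{eq:array}
 y(i-1,t)=y(i,t-1)+y(i,t+1),
\end{equation}
a form of the three-dot system of \cite{Led}.

Equation~\eqref{eq:array} says that column $i-1$ is obtained from column $i$ by the operator $(\Delta\eta)_t=\eta_{t-1}+\eta_{t+1}$. Since $\Delta$ maps $\F_2^\Z$ onto itself, any one column of the array can be prescribed arbitrarily.

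\begin{defn}
The site $i$ is \emph{active} in $y$ if $p_i=q_i=0$. We put $a_i(y)=1$ in that case and $a_i(y)=0$ otherwise. A \emph{run} is a maximal interval of active sites. Let
\[
 \ell_i(y)=\sup\{\,\ell\geq0 : \text{the sites } i,i-1,\dots,i-\ell+1\text{ are active}\,\}\in\N\cup\{\infty\}.
\]
We call $y$ \emph{tame} if $\ell_i(y)<\infty$ for all $i$.
\end{defn}

The next lemma says that the right end of a long run stands still, while its left end moves by at most one site per step.

\begin{lemma}\label{lem:runs}
Let $y'=Ly$ or $y'=L^{-1}y$.
\begin{enumerate}
\item If $i$ and $i-1$ are active in $y$, then $i$ is active in $y'$.
\item $\ell_i(y')\geq\ell_i(y)-1$ and $\ell_i(y)\geq\ell_i(y')-1$. In particular, $y'$ is tame if and only if $y$ is.
\item If $\ell_{i-1}(y)\geq2$, then $a_i(y')=a_i(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $(Ly)_i$ and $(L^{-1}y)_i$ are linear functions of $y_i$ and $y_{i-1}$, which gives (1). Part (2) follows by applying (1) along a run, in both time directions.

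For (3), the site $i-1$ is active in $y$, and by (1) it is also active in $y'$. If $i$ is active in one of $y$ and $y'$, then (1) shows that it is active in the other.
\end{proof}

\subsection{The data layer}

Let $X=Y\times\F_2^\Z=(\F_2^3)^\Z$, with elements $x=(y,w)$, and let $\mu$ be its Haar measure. We call $x$ tame if $y$ is tame. Under $\mu$ the sites are active independently with probability $1/4$. Hence the tame points have full measure and are dense.

For $y\in Y$ define a continuous endomorphism $E_y$ of $\F_2^\Z$ by
\[
 (E_yz)_i=z_i+a_i(y)\,z_{i-1}.
\]
If $y$ is tame, then $E_y$ is bijective, and the $i$th coordinate of $E_y^{-1}w$ is
\begin{equation}\label{eq:decode}
 z_i(y,w)=\sum_{m=i-\ell_i(y)}^{i}w_m .
\end{equation}
We use \eqref{eq:decode} to define $z_i$ on the whole open set $\{\ell_i<\infty\}\subset X$, where it is locally constant. One should think of $z$ as the data and of $w$ as the form in which the data are stored.

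On the data we want the simple dynamics
\[
 T_0(y,z)=(Ly,\,z+\varphi(y)),\qquad \varphi(y)_i=p_iq_i .
\]
The term $\varphi$ is there to produce mixing. Note that $\varphi(y)_i=0$ whenever $i$ is active. The point of the construction is that $T_0$ is still given by a local rule in the stored coordinates $w$, although \eqref{eq:decode} has unbounded range.

\begin{constr}\label{constr:T}
For $(y,w)\in X$ with $y=(p,q)$, put $y'=Ly$, $a_i=a_i(y)$ and $a'_i=a_i(y')$. Define $T(y,w)=(y',w')$ by
\begin{equation}\label{eq:T}
 w'_i=w_i+(a_i+a'_i)(w_{i-1}+a_{i-1}w_{i-2})+p_iq_i+a'_i\,p_{i-1}q_{i-1}.
\end{equation}
\end{constr}

\begin{prop}\label{prop:T}
The map $T$ is a homeomorphism of $X$ commuting with $S$. Both $(Tx)_i$ and $(T^{-1}x)_i$ depend only on $x_{i-2},x_{i-1},x_i$. Moreover,
\begin{equation}\label{eq:conserved}
 z_i(Tx)=z_i(x)+p_iq_i\qquad\text{whenever }\ell_i(y)<\infty .
\end{equation}
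\end{prop}

\begin{proof}
Let $y$ be tame and $w=E_yz$. Then
\[
 (E_{y'}z)_i=w_i+(a_i+a'_i)z_{i-1}.
\]
If $a_i\neq a'_i$, then $\ell_{i-1}(y)\leq1$ by Lemma~\ref{lem:runs}(3), and so $z_{i-1}=w_{i-1}+a_{i-1}w_{i-2}$. Thus \eqref{eq:T} says exactly that
\[
 w'=E_{y'}\bigl(z+\varphi(y)\bigr).
\]
This proves \eqref{eq:conserved} at tame points. By density and local constancy it holds on all of $\{\ell_i<\infty\}$, which is a $T$-invariant set by Lemma~\ref{lem:runs}(2).

The same computation, with the roles of $y$ and $y'$ exchanged, shows that at tame points
\[
 w_i=w'_i+(a_i+a'_i)(w'_{i-1}+a'_{i-1}w'_{i-2})+p_iq_i+a_i\,p_{i-1}q_{i-1}.
\]
Together with $y=L^{-1}y'$, this formula defines a continuous map of $X$. It is a two-sided inverse of $T$ on the dense invariant set of tame points, hence everywhere. The dependence on coordinates can be read off from the two formulas.
\end{proof}

\subsection{The $2$-graph}

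Composing an automorphism of a shift with a high power of the shift yields one of Nasu's LR textile systems \cite{Nasu}, and such systems correspond to $2$-graphs (see \cite{BGGLPP}). We give the short direct argument in our case.

Put $\sigma_1=S$ and $\sigma_2=S^2T$. These generate the same group as $S$ and $T$. By Proposition~\ref{prop:T},
\begin{equation}\label{eq:windows}
\begin{gathered}
 (\sigma_2x)_i\text{ depends only on }x_{[i,i+2]},\\
 (\sigma_2^{-1}x)_i\text{ depends only on }x_{[i-4,i-2]}.
\end{gathered}
\end{equation}

\begin{constr}\label{constr:graph}
Fix $r\geq4$ and write $\pi(x)=x_{[0,r-1]}$. The vertices of $\Lambda_r$ are the words of length $r$ over $\F_2^3$. As $x$ ranges over $X$, the blue edges are the pairs $(\pi(x),\pi(\sigma_1x))$, the red edges are the pairs $(\pi(x),\pi(\sigma_2x))$, and the squares are the quadruples
\[
 \bigl(\pi(x),\ \pi(\sigma_1x),\ \pi(\sigma_2x),\ \pi(\sigma_1\sigma_2x)\bigr).
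\]
\end{constr}

\begin{prop}\label{prop:graph}
These data present a finite strongly connected $2$-graph $\Lambda_r$. There is a homeomorphism $X\to X_{\Lambda_r}$ that carries $\sigma_1$ to $\sigma^{e_1}$ and $\sigma_2$ to $\sigma^{e_2}$.
\end{prop}

\begin{proof}
Two words form a blue edge exactly when they overlap in $r-1$ letters. In particular, the blue graph is strongly connected. We verify the condition of Remark~\ref{rmk:squares}.

Let $(u,v)$ be blue and $(v,u')$ red. Choose $\tilde x$ with $\pi(\tilde x)=v$ and $\pi(\sigma_2\tilde x)=u'$. By \eqref{eq:windows} we may change $\tilde x_{-1}$ to the first letter of $u$. Then $x=\sigma_1^{-1}\tilde x$ gives a square containing this path. The remaining corner $\pi(\sigma_2x)$ is determined: its first letter is a function of $u$ by \eqref{eq:windows}, and its other letters occur in $u'$.

Now let $(u,v)$ be red and $(v,u')$ blue. Choose $\tilde x$ with $\pi(\tilde x)=v$ and $\pi(\sigma_2^{-1}\tilde x)=u$. By \eqref{eq:windows} we may change $\tilde x_r$ to the last letter of $u'$. Then $x=\sigma_2^{-1}\tilde x$ gives a square containing this path. The remaining corner $x_{[1,r]}$ is determined: $x_r$ is a function of $\tilde x_{[r-4,r-2]}$, a subword of $v$, and the other letters occur in $u$. Thus $\Lambda_r$ is a $2$-graph.

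Edges are determined by their endpoints, so a two-sided path is a labelling $\xi$ of $\Z^2$ by words in which every unit square is one of our squares. The map sending $x$ to $\xi(m,n)=\pi(\sigma_1^m\sigma_2^nx)$ is continuous, injective and equivariant.

Conversely, let $\xi$ be a two-sided path. The blue edges show that $\xi(m,n)=x^{(n)}_{[m,m+r-1]}$ for certain points $x^{(n)}\in X$. The red edges show that each letter of $x^{(n+1)}$ is obtained from $x^{(n)}$ by the local rule of $\sigma_2$. Hence $x^{(n)}=\sigma_2^nx^{(0)}$, and $\xi$ is the image of $x^{(0)}$.
\end{proof}

\begin{rmk}\label{rmk:variation}
Under this identification, $x(-n\one,n\one)$ determines $x_{[-n,n]}$, and is determined by $x_{[-Cn,Cn]}$ for $n\geq1$ and a constant $C$. So the regularity classes of Section~\ref{sec:prelim} do not change if variations are measured with the windows $x_{[-n,n]}$. We measure them in this way in Sections~\ref{sec:continuous} and~\ref{sec:obstruction}. By Remark~\ref{rmk:basis}, we may also replace \eqref{eq:cob} by
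\begin{equation}\label{eq:cobST}
 f=(g_1\circ S-g_1)+(g_2\circ T-g_2).
\end{equation}
\end{rmk}

\section{Mixing}\label{sec:mixing}

\begin{prop}\label{prop:mixing}
The action of $\Z^2$ on $X$ generated by $S$ and $T$ preserves $\mu$ and is mixing with respect to $\mu$.
\end{prop}

\begin{proof}
For tame $y$, the map $E_y$ is an automorphism of a compact group. Hence $(y,z)\mapsto(y,E_yz)$ is a measure-preserving bijection of the set of tame points. By Proposition~\ref{prop:T} it conjugates $(S,T_0)$ to $(S,T)$. The maps $S$ and $T_0$ clearly preserve $\mu$, so it suffices to prove mixing for them.

Consider two characters of $X$, not both trivial,
\[
 \chi(y,z)=(-1)^{\lambda(y)+\sum_{j\in B}z_j},\qquad
 \chi'(y,z)=(-1)^{\lambda'(y)+\sum_{j\in B'}z_j}.
\]
Here $\lambda,\lambda'$ are continuous linear functionals on $Y$, and $B,B'\subset\Z$ are finite. We must show that
\[
 c(i,t)=\int(\chi\circ S^iT_0^t)\,\chi'\,d\mu
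\]
tends to $0$ as $(i,t)\to\infty$. Exchanging $\chi$ and $\chi'$ if necessary, we may assume $t\geq0$. Integration over $z$ shows that $c(i,t)=0$ unless $B+i=B'$.

Suppose first that $B=B'=\varnothing$. By \eqref{eq:array}, the continuous linear functionals on $Y$ form the ring
\[
 \F_2[s^{\pm1},\tau^{\pm1}]/(s^{-1}+\tau+\tau^{-1})\subset\F_2(\tau),
\]
on which $S^iL^t$ acts as multiplication by $s^i\tau^t=\tau^{i+t}(1+\tau)^{-2i}$. These elements are pairwise distinct, and the ring is a domain. So $s^i\tau^t\lambda=\lambda'$ for at most one pair $(i,t)$, and $c(i,t)=0$ for all other pairs.

In the remaining case $B'\neq\varnothing$, and at most one value of $i$ is relevant, so $t\to\infty$. For that value of $i$,
\[
 c(i,t)=\int_Y(-1)^{Q(y)+\lambda''(y)}\,dy,\qquad
 Q(y)=\sum_{j\in B'}\sum_{n=0}^{t-1}y(j,n)\,y(j,n+1),
\]
where $\lambda''$ is linear. Let $\omega(y,\tilde y)=Q(y+\tilde y)+Q(y)+Q(\tilde y)$, a symmetric bilinear form. Squaring the integral and changing variables gives
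\[
 c(i,t)^2=\int_Y(-1)^{Q(\tilde y)+\lambda''(\tilde y)}\int_Y(-1)^{\omega(y,\tilde y)}\,dy\,d\tilde y .
\]
Thus $c(i,t)^2$ is at most the measure of the radical of $\omega$.

Put $b=\max B'$, $J=\{b-j:j\in B'\}$ and $d=\max J$. For $d+1\leq m\leq t-1-d$, choose $\tilde y$ whose column $b$ is the unit vector $\delta_m$. For $e\in J$, its column $b-e$ is $\Delta^e\delta_m$, which is supported in $[1,t-1]$. If $\eta$ denotes column $b$ of $y$, it follows that
\[
 \omega(y,\tilde y)=\sum_{e\in J}\sum_{n\in\Z}(\Delta^e\delta_m)_n\,(\Delta^{e+1}\eta)_n
 =\sum_{e\in J}(\Delta^{2e+1}\eta)_m .
\]
The highest coordinate of $\eta$ occurring on the right is $\eta_{m+2d+1}$. Since $\eta$ is arbitrary, these $t-2d-1$ functionals on $Y$ are linearly independent. They all vanish on the radical of $\omega$. Therefore $c(i,t)^2\leq2^{-(t-2d-1)}$, which tends to $0$.
\end{proof}

\section{Continuous coboundaries}\label{sec:continuous}

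\begin{constr}\label{constr:f}
For $j\in\N$, define $h_j\colon X\to\{-1,0,1\}$ by
\[
 h_j(y,w)=
 \begin{cases}
 (-1)^{z_{-j}(y,w)} & \text{if } a_1(y)=0\text{ and } j<\ell_0(y)<\infty,\\
 0&\text{otherwise,}
 \end{cases}
\]
and put $f_j=h_j\circ T-h_j$.
\end{constr}

Thus $h_j$ reads the data bit lying $j$ sites from the right end of a finite run that ends at $0$. It is discontinuous, but its increments are not.

\begin{lemma}\label{lem:local}
If $\ell_0(y)\geq j+2$, then $h_j(Tx)=h_j(x)=h_j(T^{-1}x)$. The function $f_j$ is locally constant.
\end{lemma}

\begin{proof}
Let $x'=(y',w')=T^{\pm1}x$. By Lemma~\ref{lem:runs}, we have $a_1(y')=a_1(y)$ and $\ell_0(y')>j$, and $\ell_0(y')$ is finite if and only if $\ell_0(y)$ is. When these are finite, the site $-j$ is active in both $y$ and $y'$, so \eqref{eq:conserved} gives $z_{-j}(x')=z_{-j}(x)$. This proves the first assertion.

In particular, $f_j$ vanishes on the clopen set $\{\ell_0\geq j+2\}$. On its complement we have $\ell_0(y)\leq j+1$ and $\ell_0(Ly)\leq j+2$, so both $h_j$ and $h_j\circ T$ are locally constant there.
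\end{proof}

To obtain a continuous solution, we spread the value of $h_j$ evenly over its run.

\begin{prop}\label{prop:upper}
For $f=f_j$, equation \eqref{eq:cobST} has a solution with $\var_n(g_1)=O(1/n)$ and $\var_n(g_2)=O(1/n)$.
\end{prop}

\begin{proof}
Let $N(x)\in\N\cup\{\infty\}$ be the length of the run containing $0$, with $N(x)=0$ if $0$ is inactive. If this run is a finite interval $[\alpha,\beta]$, put
\[
 \varepsilon(x)=h_j(S^\beta x),\qquad
 u(x)=\frac{\varepsilon(x)}{N(x)},\qquad
 G(x)=\frac{\alpha\,\varepsilon(x)}{N(x)}.
\]
Put $u(x)=G(x)=0$ if $N(x)$ is $0$ or $\infty$. We claim that
\begin{equation}\label{eq:spread}
 h_j=u+G\circ S-G .
\end{equation}
If $0$ lies in a finite run with $\beta\geq1$, then $G(Sx)-G(x)=-u(x)$ and $h_j(x)=0$. If $\beta=0$, then $G(Sx)=0$ and $N(x)=1-\alpha$, so the right side is $\varepsilon(x)=h_j(x)$. If $N(x)$ is $0$ or $\infty$, then the site $1$ is inactive, or begins a run, or lies in an infinite run. In these cases all four terms vanish.

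By \eqref{eq:spread}, the functions $g_1=G\circ T-G$ and $g_2=u$ solve \eqref{eq:cobST}. It remains to estimate their variations.

Let $M(x)=\max\{N(x),N(Tx)\}$. We first show that
\begin{equation}\label{eq:small}
 |g_1(x)|\leq\frac{C}{M(x)+1}
\end{equation}
for a constant $C$ depending on $j$, where $C/\infty=0$. Since $|G|\leq1$, we may assume $M(x)\geq j+2$. Lemmas~\ref{lem:runs} and~\ref{lem:local} are symmetric in time. So it suffices to bound $|G(x')-G(x)|$ when $x'=T^{\pm1}x$ and $N=N(x)\geq j+2$.

If $N=\infty$, then $G(x)=0$. By Lemma~\ref{lem:runs}, in $x'$ the site $0$ is inactive or lies in an infinite run, so $G(x')=0$ too.

If $0$ lies in a finite run $[\alpha,\beta]$ of $x$, then Lemma~\ref{lem:runs} shows that $x'$ has a run $[\alpha',\beta]$ with $|\alpha'-\alpha|\leq1$. Let $N'$ be its length. By Lemma~\ref{lem:local} we have $h_j(S^\beta x')=\varepsilon(x)$. If $\alpha'>0$, then $\alpha=0$ and $0$ is inactive in $x'$, so $G(x)=G(x')=0$. Otherwise, using $\alpha/N=(\beta+1)/N-1$ and $\beta+1\leq N$, we get
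\[
 |G(x')-G(x)|\leq(\beta+1)\left|\frac1{N'}-\frac1N\right|\leq\frac1{N'}\leq\frac1{N-1}.
\]
This proves \eqref{eq:small}.

If $N(x)\leq n$, then $x_{[-n,n]}$ determines $N(x)$, $u(x)$ and $G(x)$. Hence if $M(x)\leq n$, then $x_{[-n-2,n+2]}$ determines $M(x)$ and $g_1(x)$. Take two points that agree on $[-n-2,n+2]$. Either $g_1$ has the same value at both, or $M>n$ at both. By \eqref{eq:small}, $\var_{n+2}(g_1)\leq2C/(n+1)$. The same argument with $N$ in place of $M$ gives $\var_n(g_2)\leq2/(n+1)$.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

We now choose a control with two infinite triangles, one in the future and one in the past, whose right sides are in different places.

\begin{constr}\label{constr:ystar}
Choose $y^*\in Y$ whose column $1$ is given by $y^*(1,t)=0$ for $t\leq0$ and $y^*(1,t)=1$ for $t\geq1$.
\end{constr}

\begin{lemma}\label{lem:ystar}
The point $y^*$ is tame. For $|t|\geq2$, the sites $2-|t|,\dots,0$ are active in $L^ty^*$, and the site $1-|t|$ is not. The site $1$ is active in $L^ty^*$ if and only if $t<0$.
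\end{lemma}

\begin{proof}
The site $i$ is active in $L^ty^*$ exactly when $y^*(i,t)=y^*(i,t+1)=0$. This gives the last assertion.

For $e\geq0$, column $-e$ of $y^*$ is $\Delta^e(\delta_0+\delta_1)$. It is supported in $[-e,e+1]$ and equals $1$ at both endpoints. Hence the site $-e$ is active when $|t|\geq e+2$ and inactive when $|t|=e+1$. This gives the second assertion.

Finally, by Lemma~\ref{lem:runs}(1), the sites of a left-infinite run would stay active at all times. Some column $-e$ would then vanish identically, which is not the case.
\end{proof}

Fix $j\in\N$. For a bounded Borel function $g$ on $X$ and $(i,t)\in\Z^2$, define
\[
 D_{i,t}(g)=\int_{\F_2^\Z}g\bigl(S^iT^t(y^*,w)\bigr)\,(-1)^{z_{-j}(y^*,w)}\,dw .
\]
Clearly
\begin{equation}\label{eq:Dshift}
 D_{i,t}(g\circ S)=D_{i+1,t}(g),\qquad D_{i,t}(g\circ T)=D_{i,t+1}(g).
\end{equation}
Because $y^*$ is tame, $z=E_{y^*}^{-1}w$ is Haar distributed. By \eqref{eq:conserved}, applying $T^t$ changes $z$ by a translation that does not depend on $w$. Therefore
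\begin{equation}\label{eq:Dfibre}
 D_{i,t}(g)=\pm\int_{\F_2^\Z}g\bigl(S^i(L^ty^*,w)\bigr)\,(-1)^{z_{-j}(L^ty^*,w)}\,dw,
\end{equation}
with a sign that depends only on $t$ and $j$.

\begin{lemma}\label{lem:decay}
For all sufficiently large $R$, depending only on $j$, and all $(i,t)$ with $\max\{|i|,|t|\}=R$, we have
\[
 |D_{i,t}(g)|\leq\var_{\lfloor R/3\rfloor}(g).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:decode}, $z_{-j}(L^ty^*,w)$ is the sum of the $w_m$ over an interval $I_t$ with right endpoint $-j$. If $|t|\geq j+2$, then $I_t=[1-|t|,-j]$ by Lemma~\ref{lem:ystar}.

If $|i|=R$, then $-j$ is at distance at least $R-j$ from $i$. If $|t|=R$, then one endpoint of $I_t$ is at distance at least $(R-1-j)/2$ from $i$. So for large $R$ there is $m\in I_t$ with $|m-i|>R/3$.

Flipping $w_m$ preserves Haar measure and reverses the sign of the character in \eqref{eq:Dfibre}. It changes the value of $g$ there by at most $\var_{\lfloor R/3\rfloor}(g)$. The estimate follows.
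\end{proof}

\begin{lemma}\label{lem:charge}
For $0\leq m\leq j$ and $R\geq j+2$,
\[
 \sum_{i=-R}^{R-1}\ \sum_{t=-R}^{R-1}D_{i,t}(f_m)=
 \begin{cases}\pm1&\text{if }m=j,\\ 0&\text{if }m<j.\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Dshift} the sum over $t$ telescopes, leaving
\[
 \sum_{i=-R}^{R-1}\bigl(D_{i,R}(h_m)-D_{i,-R}(h_m)\bigr).
\]
As a function of $w$, the value $h_m(S^i(L^ty^*,w))$ equals $(-1)^{z_{i-m}(L^ty^*,w)}$ if
\begin{equation}\label{eq:wall}
 a_{i+1}(L^ty^*)=0\quad\text{and}\quad\ell_i(L^ty^*)>m,
\end{equation}
and it is zero otherwise. The coordinates of $z$ are independent and uniform. So by \eqref{eq:Dfibre}, $D_{i,t}(h_m)$ is $\pm1$ if $i=m-j$ and \eqref{eq:wall} holds, and is $0$ in all other cases.

Let $i=m-j$, so that $-j\leq i\leq0$. By Lemma~\ref{lem:ystar}, the sites $-j,\dots,1$ are all active at time $-R$, so \eqref{eq:wall} fails for $t=-R$. At time $R$ the sites $-j,\dots,0$ are active and the site $1$ is not. So \eqref{eq:wall} holds for $t=R$ exactly when $i=0$, that is, when $m=j$.
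\end{proof}

\begin{prop}\label{prop:lower}
Let $f=c_0f_0+\dots+c_jf_j$ with $c_m\in\R$ and $c_j\neq0$. Then \eqref{eq:cobST} has no solution with $\var_n(g_1)=o(1/n)$ and $\var_n(g_2)=o(1/n)$.
\end{prop}

\begin{proof}
Suppose that $g_1,g_2$ is such a solution. Apply $D_{i,t}$ to \eqref{eq:cobST} and sum over $-R\leq i,t\leq R-1$. By Lemma~\ref{lem:charge} and \eqref{eq:Dshift},
\[
 \pm c_j=\sum_{t=-R}^{R-1}\bigl(D_{R,t}(g_1)-D_{-R,t}(g_1)\bigr)
 +\sum_{i=-R}^{R-1}\bigl(D_{i,R}(g_2)-D_{i,-R}(g_2)\bigr).
\]
Lemma~\ref{lem:decay} now gives
\[
 |c_j|\leq4R\left(\var_{\lfloor R/3\rfloor}(g_1)+\var_{\lfloor R/3\rfloor}(g_2)\right)
\]
for all large $R$. The right side tends to $0$, a contradiction.
\end{proof}

\section{Main results and consequences}\label{sec:main}

\begin{thm}\label{thm:main}
There is a finite strongly connected $2$-graph $\Lambda$ whose shift action is mixing with respect to an invariant probability measure of full support, together with locally constant functions $f_0,f_1,\ldots\colon X_\Lambda\to\Z$, such that every nontrivial finite real linear combination $f$ of the $f_j$ has the following properties.
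\begin{enumerate}
\item The sum of $f$ over every periodic orbit is zero, and so is its integral against every invariant probability measure.
\item Equation \eqref{eq:cob} has a continuous solution with variations $O(1/n)$.
\item Equation \eqref{eq:cob} has no solution with variations $o(1/n)$. In particular, it has no H\"older solution.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Lambda=\Lambda_r$ for any $r\geq4$, and identify $X_\Lambda$ with $X$ by Proposition~\ref{prop:graph}. Mixing is Proposition~\ref{prop:mixing}. The functions $f_j$ of Construction~\ref{constr:f} are locally constant by Lemma~\ref{lem:local}. In view of Remark~\ref{rmk:variation}, parts (2) and (3) are Propositions~\ref{prop:upper} and~\ref{prop:lower}. Part (1) follows from (2).
\end{proof}

\begin{cor}\label{cor:rank}
Let $k\geq1$. All finite strongly connected $k$-graphs have the Liv\v{s}ic property if and only if $k=1$.
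\end{cor}

\begin{proof}
The case $k=1$ is Liv\v{s}ic's theorem \cite{Liv}, and the case $k=2$ is Theorem~\ref{thm:main}.

For $k\geq3$, let $\Gamma$ be the Cartesian product of $k-2$ copies of the $1$-graph with one vertex and two loops. Then $\Lambda\times\Gamma$ is a finite strongly connected $k$-graph with path space $X_\Lambda\times X_\Gamma$. The pullback of $f_0$ is a continuous coboundary, so its periodic sums vanish. The space $X_\Gamma$ has a fixed point $x_0$. A H\"older solution of \eqref{eq:cob} would restrict on $X_\Lambda\times\{x_0\}$ to a H\"older solution for $f_0$, contradicting Theorem~\ref{thm:main}(3).
\end{proof}

The proofs in \cite{Vee,KK1} proceed by showing that the obstructions to \eqref{eq:cob} are invariant distributions, and that these can be approximated by combinations of periodic measures. In our example the second step fails, even if all invariant measures are allowed.

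\begin{cor}\label{cor:distribution}
For $\Lambda$ as in Theorem~\ref{thm:main}, there is an invariant linear functional $D$ on the H\"older functions on $X_\Lambda$, bounded for every H\"older norm, that is not a pointwise limit of linear combinations of invariant probability measures.
\end{cor}

\begin{proof}
Take $j=0$ in Section~\ref{sec:obstruction} and put $D=\sum_{(i,t)\in\Z^2}D_{i,t}$. There are $8R$ pairs with $\max\{|i|,|t|\}=R$. So by Lemma~\ref{lem:decay} the series converges absolutely on H\"older functions and is bounded for each H\"older norm. It is invariant by \eqref{eq:Dshift}, and $D(f_0)=\pm1$ by Lemma~\ref{lem:charge}. Every invariant probability measure vanishes on $f_0$.
\end{proof}

The failure is already visible in a finite cell complex. The cubical chain complex of a $2$-graph $\Lambda$, introduced in \cite{KPS}, has the vertices, the edges and the squares $\lambda\in\Lambda^{\one}$ as bases. Up to an overall sign, the boundary of a square is
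\[
 \partial\lambda=\lambda(0,e_1)+\lambda(e_1,\one)-\lambda(0,e_2)-\lambda(e_2,\one),
\]
where $\lambda(m,n)$ denotes the factor of $\lambda$ between degrees $m$ and $n$. By a theorem of Gillaspy and Wu \cite{GW}, this complex computes the homology $H_*(\Lambda,\Q)$ of $\Lambda$ as a small category. A periodic orbit $O$ is a tiling of a torus by squares of $\Lambda$, and it defines the $2$-cycle
\[
 [O]=\sum_{x\in O}x(0,\one).
\]
In a strongly connected $1$-graph the analogous classes, given by closed directed paths, span the first homology.

\begin{cor}\label{cor:tori}
The codimension in $H_2(\Lambda_r,\Q)$ of the span of the classes $[O]$ of all periodic orbits tends to infinity with $r$.
\end{cor}

\begin{proof}
Fix $j$. For all large $r$ there is $n$ such that $f_0\circ S^n,\dots,f_j\circ S^n$ depend only on $x_{[0,r-1]}$, and hence only on the square $x(0,\one)$ of $\Lambda_r$. They therefore define rational cubical $2$-cochains. These are cocycles, as there are no cubes of dimension three. By Theorem~\ref{thm:main}(1) they vanish on every $[O]$.

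Suppose that a nontrivial linear combination of these cocycles were the coboundary of a $1$-cochain $\psi$. Put $\psi_i(x)=\psi(x(0,e_i))$. The corresponding function $f\circ S^n$ on $X$ would then be
\[
 (\psi_2\circ\sigma^{e_1}-\psi_2)-(\psi_1\circ\sigma^{e_2}-\psi_1),
\]
up to sign. By Remark~\ref{rmk:basis}, equation \eqref{eq:cob} would have a locally constant solution for $f$. This contradicts Theorem~\ref{thm:main}(3).

We have thus found $j+1$ linearly independent classes in $H^2(\Lambda_r,\Q)$ that vanish on all $[O]$. So the codimension is at least $j+1$.
\end{proof}

\begin{rmk}
Two questions remain. We do not know whether there are mixing counterexamples in rank $k\geq3$; our obstruction uses the fact that the time axis has two ends. We also do not know whether the Liv\v{s}ic property holds for the $k$-graphs of all compact quotients of Euclidean buildings. Theorem~\ref{thm:main} shows that a proof for buildings would have to use more than unique factorization and mixing.
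\end{rmk}

\end{document}
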